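\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{Thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Fixed points and $G$-complete reducibility]
{Fixed points and $G$-complete reducibility in non-connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bate, Herpel, Martin and R\"ohrle reduced $G$-complete reducibility for a
non-connected reductive group $G$ to questions about connected groups. Their
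algorithm rests on a criterion for groups of outer automorphisms of a simple
group. We give short proofs of the criterion and of the algorithm, without
classifying any conjugacy classes of automorphisms. We also show that the
algorithm can be replaced by three tests in each simple component.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive algebraic group, not necessarily connected, over an
algebraically closed field of characteristic $p\geq 0$. A subgroup $H$ of $G$ is
\emph{$G$-completely reducible} ($G$-cr) if every R-parabolic subgroup containing
$H$ has an R-Levi subgroup containing $H$. The notion is due to Serre \cite{serre}
for connected $G$, and to Bate, Martin and R\"ohrle \cite[\S6]{BMR} in general.

In \cite[Thm.~5.3]{BHMR}, Bate, Herpel, Martin and R\"ohrle gave an algorithm which
decides whether $H$ is $G$-cr by means of tests in connected groups. Its most
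delicate ingredient is the following result \cite[Cor.~4.5]{BHMR}. Here $H$ is said
to \emph{act on $G^0$ by outer automorphisms} if the natural map $H\to\Out(G^0)$ is
injective.

\begin{Thm}[Corollary \ref{cor:outer}]
Let $G^0$ be simple. For a subgroup $H$ of $G$ acting on $G^0$ by outer
automorphisms, $G$-complete reducibility of $H$ is equivalent to reductivity of
$C_{G^0}(H)$.
\end{Thm}

The proof in \cite{BHMR} handles groups of prime order by passing to a double
centralizer and then to its simple components, where a fixed point theorem of
Steinberg applies. For $H\cong S_3$ in type $D_4$, it uses the classification of
triality automorphisms and their centralizers (Chernousov--Knus--Tignol, Elduque),
Spaltenstein's results on outer unipotent classes, and calculations in $G_2$. The
cyclic case is also covered by a theorem of Guralnick and Malle
\cite[Thm.~2.3]{GM}, which is proved type by type.

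In this note we prove both the criterion and the algorithm
(Theorem~\ref{thm:algorithm}) without these ingredients. Apart from standard
structure theory, we quote only Theorem~\ref{thm:quoted}, which collects general
facts that are also quoted in \cite{BHMR}.

The method is to show that a non-$G$-cr subgroup $H$ has infinitely many fixed
points on the unipotent radical of its optimal parabolic subgroup. Fixed points of
a $p$-element on a unipotent group already occur in the proofs of
\cite[Thm.~2.3]{GM} and \cite[Thm.~3.3]{BHMR}; the latter uses the optimal
parabolic subgroup of $C_{G^0}(H)$. Taking that of $H$ itself makes the subsequent
reductions unnecessary, and it allows us to work relative to a $G$-cr normal
subgroup (Theorem~\ref{thm:extension}). This leaves only $H\cong S_3$ with $p=3$,
where we obtain the fixed points by averaging in a group of nilpotency class two,
using a device of Baer \cite{baer}. If one only wants a reduction to connected
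groups, even this case can be avoided: see Theorem~\ref{thm:three}.

For the formal reductions we regard complete reducibility as a property of the
action of $H$ on $G^0$. This point of view comes from \cite[\S2]{serre},
\cite[Prop.~6.16]{BMR} and the work of Gruchot, Litterick and R\"ohrle \cite{GLR}.

\section{Preliminaries}

\subsection{Notation}
The ground field is denoted by $k$. Algebraic groups are identified with their
groups of $k$-points, subgroups are closed, and automorphisms are algebraic. We
write $Y(G)$ for the set of cocharacters of $G$ and $R_u(H)$ for the unipotent
radical of $H$. A dot denotes conjugation, and $[x,y]=x^{-1}y^{-1}xy$. For
structure theory we refer to \cite{hum}. In particular, if $X$ is simple, then
$\Out(X)$ embeds in the symmetry group of the Dynkin diagram. So it has order at
most $2$, except in type $D_4$, where it embeds in $S_3$.

\subsection{\texorpdfstring{$G$}{G}-complete reducibility}
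For $\lambda\in Y(G)$, the \emph{R-parabolic subgroup} $P_\lambda$ consists of those
$g\in G$ for which $\lim_{a\to0}\lambda(a)\cdot g$ exists. Its unipotent radical
consists of the elements with limit $1$, and
$P_\lambda=R_u(P_\lambda)\rtimes L_\lambda$, where $L_\lambda=C_G(\lambda(k^*))$.
The \emph{R-Levi subgroups} of $P_\lambda$ are the groups $L_\mu$ with
$P_\mu=P_\lambda$, and $R_u(P_\lambda)$ permutes them simply transitively; see
\cite[\S6]{BMR}. In particular, each of them is its own normalizer in $P_\lambda$.
If $\lambda\in Y(X)$ for a connected reductive subgroup $X$, then
$P_\lambda(X)=P_\lambda\cap X$ is a parabolic subgroup of $X$ with Levi subgroup
$L_\lambda(X)=L_\lambda\cap X$.

\begin{thm}\label{thm:quoted}
Let $H$ be a subgroup of $G$.
\begin{itemize}
\item[(i)] If $H$ is not $G$-cr, then some R-parabolic subgroup contains $N_G(H)$
and has no R-Levi subgroup containing $H$.
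\item[(ii)] If $H$ is $G$-cr, then $H$ is reductive, and $C_G(H)$ and all normal
subgroups of $H$ are $G$-cr.
\end{itemize}
\end{thm}

The subgroup in (i) is the optimal parabolic subgroup of
\cite[Thm.~5.16, Def.~5.17]{GIT}, which comes from the instability theory of Kempf,
Rousseau and Hesselink. For (ii), see \cite[Prop.~4.1]{serre} and
\cite[Thm.~3.10, Cor.~3.17, \S6]{BMR}.

\subsection{Criteria for \texorpdfstring{$G$}{G}-complete reducibility}
We use Theorem~\ref{thm:quoted}(i) in the following form.

\begin{lem}\label{lem:finite}
Suppose that $H$ is not $G$-cr and that $C_{G^0}(H)$ is reductive. Then there is an
R-parabolic subgroup $P\supseteq H$ such that no R-Levi subgroup of $P$ contains
$H$ and $C_{R_u(P)}(H)$ is finite.
\end{lem}

\begin{proof}
Take $P$ from Theorem~\ref{thm:quoted}(i). As $C_{G^0}(H)\subseteq P$, the
unipotent group $C_{R_u(P)}(H)$ is normal in the reductive group $C_{G^0}(H)$, so
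it is finite.
\end{proof}

The next two lemmas underlie the reductions in Section~\ref{sec:algorithm}. They
are versions of \cite[Lem.~2.8, 2.11, 2.16]{BHMR}; compare also
\cite[Thm.~3.1]{BMR2} and \cite[Thm.~1.3]{GLR}. We say that a group $H$ \emph{acts
completely reducibly} on a connected reductive group $X$ if every $H$-stable
parabolic subgroup of $X$ has an $H$-stable Levi subgroup.

Recall that a parabolic subgroup $Q$ of $X$ with Levi subgroup $M$ has a canonical
cocharacter $\lambda$ with $Q=P_\lambda(X)$ and $M=L_\lambda(X)$. It is the sum of
the coroots $\alpha^\vee$, where $\alpha$ runs over the roots of $R_u(Q)$ relative
to a maximal torus of $M$. Being central in $M$, it does not depend on the torus, so
it is fixed by every automorphism of $X$ that stabilizes $Q$ and $M$.

\begin{lem}\label{lem:action}
Let $N$ be a $G$-cr normal subgroup of $H$. Then $H$ is $G$-cr if and only if it
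acts completely reducibly on $X=C_G(N)^0$. In particular, taking $N=1$, the group
$H$ is $G$-cr if and only if it acts completely reducibly on $G^0$.
\end{lem}

\begin{proof}
The group $X$ is reductive by Theorem~\ref{thm:quoted}(ii). Suppose that $H$ is
$G$-cr. Let $Q$ be an $H$-stable parabolic subgroup of $X$, let $M$ be a Levi
subgroup of $Q$, and let $\lambda$ be the canonical cocharacter. For $h\in H$ there
is $u\in R_u(Q)$ with $h\cdot M=u\cdot M$, and then $u^{-1}h\in L_\lambda$. Hence
$H\subseteq P_\lambda$, and so $H\subseteq L_\mu$ for some $\mu$ with
$P_\mu=P_\lambda$. Since $\mu$ centralizes $N$, it lies in $Y(X)$, and $L_\mu(X)$ is
an $H$-stable Levi subgroup of $Q$.

Conversely, suppose that $H$ acts completely reducibly on $X$, and let
$H\subseteq P_\lambda$. Conjugating $\lambda$ within $P_\lambda$, we may arrange
first that $\lambda\in Y(X)$, as $N$ is $G$-cr, and then that $L_\lambda(X)$ is
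$H$-stable. For $h\in H$, both $\lambda$ and $h\cdot\lambda$ are now cocharacters of
the torus $Z(L_\lambda(X))^0$. They agree modulo $R_u(P_\lambda)$, so they are
equal. Thus $H\subseteq L_\lambda$.
\end{proof}

In particular, a subgroup of $G^0$ is $G$-cr if and only if it is $G^0$-cr. So
Theorem~\ref{thm:quoted}(ii) gives:
\begin{equation}\label{eq:necessary}
\text{if $H$ is $G$-cr, then $H\cap G^0$ and $C_{G^0}(H)$ are $G^0$-cr, hence
reductive.}
\end{equation}

\begin{lem}\label{lem:components}
Let $H$ act on a connected reductive group $X$ with simple components
$X_1,\dots,X_n$, and let $H_i$ be the stabilizer of $X_i$ in $H$.
\begin{itemize}
\item[(i)] If $X\to X'$ is an $H$-equivariant epimorphism with central kernel, then
$H$ acts completely reducibly on $X$ if and only if it does so on $X'$.
\item[(ii)] $H$ acts completely reducibly on $X$ if and only if each $H_i$ does so
on $X_i$. It suffices to check one index $i$ in each $H$-orbit.
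\end{itemize}
\end{lem}

\begin{proof}
(i). The map induces equivariant bijections on parabolic subgroups and on their
Levi subgroups.

(ii). Intersection with the $X_j$ identifies a parabolic subgroup $Q$ of $X$ with a
family of parabolic subgroups $Q_j\subseteq X_j$, and a Levi subgroup of $Q$ with a
family of Levi subgroups of the $Q_j$. Let $I$ be any set of orbit representatives.
To give an $H$-stable family of either kind is to give an $H_i$-stable member for
each $i\in I$; the other members are the translates of these. The assertion
follows.
\end{proof}

\section{Extensions of \texorpdfstring{$G$}{G}-completely reducible subgroups}

Part (ii) of the next theorem is our main tool. Part (i) is a case of
\cite[Cor.~3.7(ii)]{BMR2}, and the same setting provides a proof.

\begin{thm}\label{thm:extension}
Let $K$ be a $G$-cr normal subgroup of $H\subseteq G$. Then $H$ is $G$-cr in each of
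the following cases:
\begin{itemize}
\item[(i)] $H/K$ is finite of order not divisible by $p$;
\item[(ii)] $H/K$ is unipotent and $C_{G^0}(H)$ is reductive.
\end{itemize}
\end{thm}

\begin{proof}
Let $P$ be an R-parabolic subgroup containing $H$, and put $V=C_{R_u(P)}(K)$. As $K$
is $G$-cr, we can write $P=P_\lambda$ with $K\subseteq L_\lambda$. Then
$\lambda(k^*)$ normalizes $V$ and contracts it to $1$, so $V$ is connected. Let
$\mathcal L$ be the set of R-Levi subgroups of $P$ normalized by $K$. It contains
$L_\lambda$. Since $R_u(P)$ is simply transitive on all R-Levi subgroups, $V$ is
simply transitive on $\mathcal L$. The group $H/K$ acts compatibly on $V$ and
$\mathcal L$, and a fixed point in $\mathcal L$ is an R-Levi subgroup containing $H$.

(i). Multiplication by $|H/K|$ is bijective on each factor of the derived series of
$V$. Hence $H^1(H/K,V)$ is trivial, and $\mathcal L$ has a fixed point.

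(ii). Suppose that $H$ is not $G$-cr, and take $P$ from Lemma~\ref{lem:finite}. Then
$V\neq1$, for otherwise $\mathcal L$ would be a single point, fixed by $H$. The group
$V\rtimes H/K$ is unipotent, hence nilpotent. So the chain of connected subgroups
\[
V\supseteq[V,H]\supseteq[[V,H],H]\supseteq\cdots
\]
reaches $1$. Its last non-trivial term is an infinite subgroup of $C_{R_u(P)}(H)$, a
contradiction.
\end{proof}

\begin{cor}\label{cor:prime}
Let $K$ be a normal subgroup of $H\subseteq G$ whose index is $1$ or a prime. The
following are equivalent:
\begin{itemize}
\item[(i)] $H$ is $G$-cr;
\item[(ii)] $K$ is $G$-cr and $C_{G^0}(H)$ is $G^0$-cr;
\item[(iii)] $K$ is $G$-cr and $C_{G^0}(H)$ is reductive.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{thm:quoted}(ii) and \eqref{eq:necessary} give
(i)$\Rightarrow$(ii)$\Rightarrow$(iii). A group of order $p$ is unipotent, so
Theorem~\ref{thm:extension} gives (iii)$\Rightarrow$(i).
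\end{proof}

\begin{rem}
Let $H$ be commutative. Its semisimple elements form a linearly reductive subgroup
$K$, which is $G$-cr by \cite[Lem.~2.6, \S6]{BMR}, and $H/K$ is unipotent. So $H$ is
$G$-cr precisely when $C_{G^0}(H)$ is reductive. This gives a case-free proof of the
Guralnick--Malle theorem in the form stated in \cite[Thm.~3.1]{BHMR}.
\end{rem}

\section{Outer automorphisms}\label{sec:outer}

One situation is not covered by Theorem~\ref{thm:extension}. There we construct the
fixed points directly.

\begin{prop}\label{prop:D4}
Let $p=3$, let $G^0$ be simple of type $D_4$, and let $H\cong S_3$ act on $G^0$ by
outer automorphisms. Then $C_{R_u(Q)}(H)$ is infinite for every proper $H$-stable
parabolic subgroup $Q$ of $G^0$.
\end{prop}

\begin{proof}
Label the Dynkin diagram by $\alpha_1,\alpha_2,\alpha_3,\delta$, with $\delta$ at the
centre. Let $\sigma\in H$ have order $3$, and let $\tau\in H$ be the involution that
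exchanges the nodes $\alpha_2$ and $\alpha_3$.

\emph{A stable Borel subgroup.} The type $J$ of $Q$ is $H$-stable, so it is
$\varnothing$, $\{\delta\}$ or $\{\alpha_1,\alpha_2,\alpha_3\}$. The Borel subgroups
of $Q$ form a product of projective lines indexed by $J$. If there is one factor,
$\sigma$ acts on it as a unipotent element of $\PGL_2$; if there are three, $\sigma$
permutes them cyclically. In every case the fixed set of $\sigma$ is a point or a
projective line, so $\tau$ has a fixed point on it. Thus $H$ stabilizes a Borel
subgroup $B\subseteq Q$.

Choose a maximal torus $T\subseteq B$ and root homomorphisms
$u_\eta\colon k\to U_\eta$. For $i\geq1$, let $V_i\subseteq B$ be the product of the
root groups of height at least $i$. Then $[V_i,V_j]\subseteq V_{i+j}$ and $V_6=1$.
Moreover $V_2\subseteq R_u(Q)$, because no two nodes of $J$ are adjacent. Each
$h\in H$ is the product of an element of $V_1$ and an element normalizing both $B$
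and $T$. Hence $h$ normalizes $V_i$, and it permutes the images of the root groups in
$V_i/V_{i+1}$ according to its action on the diagram.

\emph{Three signs.} The roots
\[
\beta=\alpha_1+\delta,\qquad \gamma=\alpha_2+\alpha_3+\delta,\qquad
\theta=\beta+\gamma
\]
have heights $2,3,5$ and are fixed by $\tau$. If $\eta$ is one of them, of height
$i$, then $\tau\cdot u_\eta(a)\equiv u_\eta(\epsilon_\eta a)$ modulo $V_{i+1}$, where
$\epsilon_\eta=\pm1$ since $\tau^2=1$. Apply $\tau$ to the relation
$[u_\beta(a),u_\gamma(b)]=u_\theta(cab)$, in which $c\neq0$. As
$[V_3,V_3]=[V_2,V_4]=1$, we get $\epsilon_\theta=\epsilon_\beta\epsilon_\gamma$.

If $\epsilon_\theta=1$, then $\tau$ centralizes the $H$-stable group $V_5=U_\theta$.
The conjugates of $\tau$ generate $H$, so $H$ centralizes $V_5$ and we are done.
Otherwise $\epsilon_\eta=1$ for some $\eta\in\{\beta,\gamma\}$. Let $i$ be the height
of this root.

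\emph{Averaging.} Commutators in $V_2$ lie in $V_4$, which is central in $V_2$ and
has exponent $3$. Following Baer \cite{baer}, put $x\oplus y=xy[x,y]$ for
$x,y\in V_2$. This operation is commutative, since
$y\oplus x=xy[x,y]^{-2}=x\oplus y$. It is associative, since both bracketings of
$x\oplus y\oplus z$ equal $xyz[x,y][x,z][y,z]$. It is also preserved by $H$. Therefore
\[
t(a)=\bigoplus_{h\in H}h\cdot u_\eta(a)\in V_i
\]
is fixed by $H$ for all $a\in k$. On $V_i/V_{i+1}$, the operation $\oplus$ is the
usual group law. The stabilizer of $\eta$ in $H$ is $\{1,\tau\}$, so the
$\eta$-coordinate of $t(a)$ in this quotient is $a+\epsilon_\eta a=2a$. Hence the
$t(a)$ are distinct elements of $C_{R_u(Q)}(H)$.
\end{proof}

\begin{cor}\label{cor:outer}
Let $G^0$ be simple. For a subgroup $H$ of $G$ acting on $G^0$ by outer
automorphisms, $G$-complete reducibility of $H$ is equivalent to reductivity of
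$C_{G^0}(H)$.
\end{cor}

\begin{proof}
One direction is \eqref{eq:necessary}. Suppose that $C_{G^0}(H)$ is reductive. If
$|H|\leq3$, apply Corollary~\ref{cor:prime} with $K=1$. Otherwise $H\cong S_3$ and
$G^0$ has type $D_4$. If $p\neq3$, the subgroup $K$ of order $3$ is $G$-cr by
Theorem~\ref{thm:extension}(i), and Corollary~\ref{cor:prime} applies again. Finally,
let $p=3$, suppose that $H$ is not $G$-cr, and take $P$ from Lemma~\ref{lem:finite}.
Then $P$ is not an R-Levi subgroup of itself, so $R_u(P)\neq1$, and $Q=P\cap G^0$
contradicts Proposition~\ref{prop:D4}.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

Now let $H$ be any subgroup of $G$, and put $N=H\cap G^0$. Let $G_1,\dots,G_n$ be the
simple components of $G^0$, and set
\[
H_i=N_H(G_i),\qquad \widehat G_i=Z(G^0)^0\prod_{j\neq i}G_j .
\]
We call the pair $(H,G)$ \emph{completely reducible} if $H$ is $G$-cr. The operations
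and the algorithm below are those of \cite[Prop.~5.1, Thm.~5.3]{BHMR}.

\begin{prop}\label{prop:operations}
Consider the following ways of forming new pairs from $(H,G)$.
\begin{itemize}
\item[(O1)] Take the image of $H$ in $G/C_G(G^0)$.
\item[(O2)] For $1\leq i\leq n$, take the image of $H_i$ in $H_iG^0/\widehat G_i$.
\item[(O3)] Provided $N$ is $G^0$-cr, take the subgroup $H/N$ of $M=HC_{G^0}(N)/N$.
\end{itemize}
For each operation the new ambient groups are reductive, and $(H,G)$ is completely
reducible if and only if all the new pairs are.
\end{prop}

\begin{proof}
The identity component of the new ambient group is an equivariant image, with central
kernel, of $G^0$ in (O1), of $G_i$ in (O2), and of $C_G(N)^0$ in (O3); in the last
case we use that $H/N$ is finite. Now apply Lemmas~\ref{lem:action} and
\ref{lem:components}.
\end{proof}

\begin{thm}\label{thm:algorithm}
The following procedure terminates, and it decides whether $(H,G)$ is completely
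reducible using only tests on subgroups of connected reductive groups. On each pair,
carry out the first step that applies.
\begin{enumerate}
\item If $G^0$ is not simple or $C_G(G^0)\neq1$, apply \textup{(O2)} followed by
\textup{(O1)}, and run the procedure on all resulting pairs. Answer yes if and only
if every answer is yes.
\item If $p$ does not divide $|H/N|$, answer yes if and only if $N$ is $G^0$-cr.
\item If $N$ is not $G^0$-cr, answer no.
\item If $N=1$, answer yes if and only if $C_{G^0}(H)$ is reductive (equivalently,
$G^0$-cr).
\item If $H/N\not\cong S_3$, form $M$ as in \textup{(O3)}, and answer yes if and only
if $C_{M^0}(H/N)$ is $M^0$-cr.
\item Otherwise, run the procedure on the pair $(H/N,M)$ given by \textup{(O3)}.
\end{enumerate}
\end{thm}

\begin{proof}
Steps 1 and 6 are valid by Proposition~\ref{prop:operations}. From Step 2 onwards,
$G^0$ is simple and $C_G(G^0)=1$, so $H/N$ embeds in $\Out(G^0)$ and hence in $S_3$.
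Steps 2 and 3 are valid by Theorem~\ref{thm:extension}(i) and \eqref{eq:necessary},
and Step 4 by Corollary~\ref{cor:outer} and \eqref{eq:necessary}. In Step 5 the group
$H/N$ has prime order, so we use (O3) and apply Corollary~\ref{cor:prime} in $M$ with
$K=1$.

For termination, note that an automorphism of a simple group which is trivial modulo
the finite centre is trivial, by connectedness. So Step 1 does not apply to the pairs
that it produces. In Step 6, the group $G^0$ has type $D_4$ and does not centralize
$N$, so $\dim M<\dim G^0=28$. No later pair has a component of type $D_4$, and Step 6
cannot recur.
\end{proof}

Since Corollary~\ref{cor:prime} allows $K\neq1$, there is also a reduction which needs
neither recursion nor Section~\ref{sec:outer}. Let $X_i$ be the adjoint group of
$G_i$, viewed as the identity component of $\Aut(X_i)$, and let $A_i$ be the image of
$H_i$ in $\Aut(X_i)$. Then $A_i/(A_i\cap X_i)$ embeds in $S_3$. Let $K_i\subseteq A_i$
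be the preimage of its unique Sylow $3$-subgroup.

\begin{thm}\label{thm:three}
The subgroup $H$ is $G$-cr if and only if, for every $i$, the three groups
\[
A_i\cap X_i,\qquad C_{X_i}(K_i),\qquad C_{X_i}(A_i)
\]
are $X_i$-cr. For the two centralizers it suffices to check reductivity.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:action} and \ref{lem:components}, $H$ is $G$-cr if and only if each
$A_i$ is $\Aut(X_i)$-cr. Apply Corollary~\ref{cor:prime} to both steps of the chain
$A_i\cap X_i\trianglelefteq K_i\trianglelefteq A_i$, whose indices divide $3$ and $2$
respectively.
\end{proof}

\section{Examples}

In both examples $p=3$. The first shows that the case treated in
Proposition~\ref{prop:D4} cannot be settled from the abstract structure of $H$ alone.

\begin{exmp}\label{ex:pgl2}
Let $H\cong S_3$ be the subgroup of $G=\PGL_2$ generated by $z\mapsto z+1$ and
$z\mapsto-z$. The centralizer of the first map is the group of translations, which
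the second map inverts. So $C_G(H)=1$ is reductive. However, $H$ lies in a Borel
subgroup and in no torus, so it is not $G$-cr.
\end{exmp}

The second shows that the middle test in Theorem~\ref{thm:three} cannot be omitted.

\begin{exmp}
Let $G=\Aut(X)$, with $X$ adjoint of type $D_4$, and label the roots relative to a
maximal torus $T$ as in Section~\ref{sec:outer}. Let $\sigma$ and $\tau$ be the
standard graph automorphisms of orders $3$ and $2$. Put $u=u_\delta(1)$ and
$N=(\ker\delta)^0$, and define $s\in T$ by $\delta(s)=-1$ and $\alpha_j(s)=1$ for all
$j$. Then $\sigma$ and $\tau$ commute with $u$ and $s$, so
$H=N\langle\sigma u,\tau s\rangle$ satisfies $H\cap X=N$ and $H/N\cong S_3$.

The Levi subgroup $L=C_X(N)$ has adjoint group $\PGL_2$, on which $H$ acts through the
group of Example~\ref{ex:pgl2}. By Lemmas~\ref{lem:action} and
\ref{lem:components}(i), $H$ is not $G$-cr. On the other hand,
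$C_X(H)\subseteq Z(L)$. Thus $H\cap X$ and $C_X(H)$ both lie in $T$, so they are
linearly reductive and hence $X$-cr.
\end{exmp}

\end{document}
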